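# Cogrowth and amenability of semigroups: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites proved that a left reversible semigroup with the Klawe condition and maximal global cogrowth is left amenable. We give a one-page proof from the definitions, which does not need left reversibility. It uses no quotient semigroup, change of generators, spectral theory, or theorem of Kesten or Day. We also show that their two companion criteria, one assuming maximal local cogrowth and the other a minimal ideal, are false as stated, and we prove corrected versions.

## 1. Introduction

Let $S$ be a semigroup with a finite family $X$ of generators, repetitions allowed. For a monoid, monoid generators are also allowed. Write $S^1$ for $S$ with an identity adjoined if necessary.

Let $\lambda_z(n)$ be the number of words of length $n$ over $X$ that represent $z\in S$. Let $\gamma(n)$ be the number of pairs of non-empty words, of total length $n$, that represent the same element. We say that $S$ has

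- *maximal global cogrowth* if $\limsup\gamma(n)^{1/n}=|X|$;
- *maximal local cogrowth at $z$* if $\limsup\lambda_z(n)^{1/n}=|X|$.

The second property implies the first, since $\gamma(2n)\ge\lambda_z(n)^2$.

The semigroup is *left amenable* if there is a finitely additive probability measure $m$ on all its subsets such that $m(s^{-1}A)=m(A)$ for all $s\in S$ and $A\subseteq S$. Here $s^{-1}A=\{y:sy\in A\}$. It is *left reversible* if any two right ideals meet. It satisfies the *Klawe condition* if, for all $s,y,z\in S$,

$$sy=sz\quad\Longrightarrow\quad yt=zt\ \text{ for some }t\in S.\tag{K}$$

### Previous results

For groups with symmetric generating sets, maximal cogrowth is equivalent to amenability, by the work of Kesten [Ke], Grigorchuk [Gr] and Cohen [Co]. Day [D2] extended Kesten's criterion to right cancellative semigroups with a right identity. Gerl [Ge] proved a local criterion for left cancellative semigroups with a left identity.

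Gray and Kambites [GK] removed the cancellation assumption. Their main result on amenability says that a finitely generated left reversible semigroup is left amenable under any of the following hypotheses.

- **(A)** It has maximal global cogrowth, and $S^1$ satisfies (K). (Theorem 6.12.)
- **(B)** It has maximal global cogrowth, and its maximal right cancellative quotient has a minimal ideal. (Theorem 6.5.)
- **(C)** It has maximal local cogrowth at some element. (Theorem 6.7.)

Statements and numbers from [GK] refer to the arXiv version. I have not compared them with the body of the journal version.

The only proof of (A) that I know is the original one. It develops uniform estimates for cogrowth (Lemmas 4.21 and 4.22) and two theorems on changing generators (Theorems 4.24 and 4.25). It then passes to a cancellative quotient, computes spectral radii there, and applies Day's theorem. Two transfer theorems from [Pa] bring amenability back to $S$. The later Kesten criteria in [DS] and [JRS] concern walks whose steps act bijectively, so they do not contain (A).

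### What is new

**Theorem 1.** *A finitely generated semigroup that satisfies (K) and has maximal global cogrowth is left amenable.*

This contains (A), because (K) passes from $S^1$ to $S$: replace the witness $t\in S^1$ by $ts\in S$. Left reversibility is no longer a hypothesis.

The main contribution is the proof. We start the random walk at a point chosen so that left multiplication is injective on everything the walk can reach in $n$ steps. One Hilbert space identity then gives explicit almost invariant measures on $S$ itself.

Statements (B) and (C) cannot be proved, because they are false.

**Theorem 2.** *There is a finitely generated, right cancellative, left reversible monoid that has a minimal ideal and maximal local cogrowth, but is not left amenable.*

This also disproves Conjecture 6.9 of [GK], which extends (C) to general measures. It answers their Question 6.17 negatively: left reversibility cannot replace (K) in Theorem 1. Corrected versions of (B) and (C) are given in Corollary 4.

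### Sources of the ideas

Step 1 below is the Cauchy–Schwarz argument of [GK, Lemma 4.16]. Using convexity in $\ell^2$, squaring to pass to $\ell^1$, and taking limits of almost invariant measures are classical techniques [D1, D2]. The use of right translation to compensate for a lack of cancellation goes back to [AW, Kl]; see also [GK0]. The counterexample uses Klawe's idea [Kl] of a semidirect product by surjective, non-injective endomorphisms.

## 2. Proof of Theorem 1

Write $\|\cdot\|$ for the $\ell^2$ norm and $\mathbb E_x$ for the average over $x\in X$. For $s\in S$ and a finitely supported function $f:S\to\mathbb R$, put
$$(sf)(z)=\sum_{y:\,sy=z}f(y).$$
Let $\mu^n$ be the distribution of the product of $n$ independent uniformly random generators, and put $\varepsilon_n=-\frac1n\log\|\mu^n\|\ge0$.

**Step 1. We have $\liminf\varepsilon_n=0$.** Otherwise there are constants $C$ and $\rho<1$ with $\|\mu^k\|\le C\rho^k$ for all $k$. Then
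$$\gamma(n)=|X|^n\sum_{k=1}^{n-1}\langle\mu^k,\mu^{n-k}\rangle\le nC^2(\rho|X|)^n,$$
contradicting maximal global cogrowth.

**Step 2. Choose the starting point.** Fix $n$. Let $B\subseteq S^1$ be the set of products of at most $n$ generators, including the empty product. Choose $t\in S$ with $|Bt|$ as small as possible.

Left multiplication by any $s\in S$ is injective on $Bt$. Indeed, if $sy=sz$ for distinct $y,z\in Bt$, then (K) gives $t'\in S$ with $yt'=zt'$. Hence $|Btt'|<|Bt|$, contradicting the choice of $t$.

**Step 3. Run the walk from $t$.** Define
$$f_0=\delta_t,\qquad f_{k+1}=\mathbb E_x\,xf_k,\qquad u_k=\frac{f_k}{\|f_k\|},\qquad r_k=\frac{\|f_{k+1}\|}{\|f_k\|}.$$
The measure $f_n$ is the image of $\mu^n$ under $y\mapsto yt$. Merging atoms cannot decrease the $\ell^2$ norm, so $\|f_n\|\ge\|\mu^n\|$.

For $0\le k<n$, the function $u_k$ is supported in $Bt$. Step 2 therefore gives
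$$\|xu_k\|=1,\qquad x(u_k^2)=(xu_k)^2,$$
where squares are pointwise. Since $\mathbb E_x\,xu_k=r_ku_{k+1}$, we have
$$\mathbb E_x\|xu_k-u_{k+1}\|^2=2-2\langle\mathbb E_x\,xu_k,u_{k+1}\rangle=2(1-r_k)\le-2\log r_k.$$
The sum of the right side over $k<n$ telescopes to $-2\log\|f_n\|\le2n\varepsilon_n$. Thus every $x\in X$ satisfies
$$\frac1n\sum_{k=0}^{n-1}\|xu_k-u_{k+1}\|^2\le2|X|\varepsilon_n.\tag{1}$$

**Step 4. Square and average.** Consider the probability measure
$$\nu_n=\frac1n\sum_{k=0}^{n-1}u_k^2.$$
For $x\in X$,
$$x\nu_n-\nu_n=\frac{u_n^2-u_0^2}{n}+\frac1n\sum_{k=0}^{n-1}\big((xu_k)^2-u_{k+1}^2\big).$$
Unit vectors $u,v$ satisfy $\|u^2-v^2\|_1\le\|u+v\|\,\|u-v\|\le2\|u-v\|$. So (1) and Cauchy–Schwarz give
$$\|x\nu_n-\nu_n\|_1\le\frac2n+2\sqrt{2|X|\varepsilon_n}.\tag{2}$$

By Step 1, the right side tends to $0$ along a subsequence. Put $m(A)=\lim\nu_n(A)$, taking the limit along a non-principal ultrafilter on that subsequence. Then $m$ is a finitely additive probability measure. Since $(x\nu_n)(A)=\nu_n(x^{-1}A)$, inequality (2) shows that $m$ is invariant under every generator, and hence under $S$. $\qquad\blacksquare$

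## 3. Consequences

Left cancellative semigroups satisfy (K) trivially. The other cases rest on the following lemma of Gray and Kambites [GK0, Propositions 2.2 and 2.3], which we prove for completeness.

**Lemma 3.** *A left reversible semigroup in which every ideal contains an idempotent satisfies (K).*

*Proof.* Suppose $sy=sz$, and choose an idempotent $e=usv\in SsS$. Left multiplication by $vus$ fixes $veS$ pointwise. By left reversibility, choose $t_1$ with $yt_1\in veS$, and then $t_2$ with $zt_1t_2\in veS$. For $t=t_1t_2$ we get $yt=vusyt=vuszt=zt$. $\quad\blacksquare$

Recall that $z$ is *regular* if $zz'z=z$ for some $z'$. In that case $zz'$ is idempotent.

**Corollary 4.** *A finitely generated semigroup $S$ is left amenable in each of the following cases.*

1. *It has maximal global cogrowth and is left cancellative, or inverse, or both left reversible and regular.*
2. *It is left reversible, has maximal global cogrowth, and its maximal right cancellative quotient has a minimal ideal containing an idempotent.*
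3. *It is left reversible and has maximal local cogrowth at a regular element.*

Part 1 contains Corollaries 6.6, 6.14 and 6.15 of [GK]. Parts 2 and 3 correct (B) and (C).

*Proof.* By Theorem 1, it suffices to verify (K).

1. Every ideal of a regular semigroup contains an idempotent, so Lemma 3 covers the left reversible regular case. An inverse semigroup is regular. It is also left reversible, because $yy^{-1}zz^{-1}=zz^{-1}yy^{-1}$ lies in $yS\cap zS$.

2. In a left reversible semigroup, the relation "$yt=zt$ for some $t$" is a congruence with right cancellative quotient $T$ [Pa, Proposition 1.24]. Clearly $T$ is the maximal such quotient. It is left reversible, and each of its ideals contains the minimal ideal. By Lemma 3, $T$ satisfies (K). Being right cancellative, it is therefore left cancellative. So $sy=sz$ in $S$ forces $y$ and $z$ to have the same image in $T$, which is (K) for $S$.

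3. Let $z$ be the regular element, and let $w$ be a word representing an element of a proper ideal $I$. The proportion of words of length $n$ that do not contain $w$ as a factor is at most $(1-|X|^{-|w|})^{\lfloor n/|w|\rfloor}$. This decays exponentially, so some word representing $z$ contains $w$. Hence $I$ contains $z$ and the idempotent $zz'$, and Lemma 3 applies. $\quad\blacksquare$

The proof of Theorem 1 also works without finite generation.

**Corollary 5.** *Let $S$ satisfy (K). Let $\mu\in\ell^1(S)$ be a probability measure whose support generates $S$, and suppose that $\limsup\|\mu^{*n}\|^{1/n}=1$. Then $S$ is left amenable.*

*Proof.* Put $\varepsilon_n=-\frac1n\log\|\mu^{*n}\|$. If $\mu$ has finite support, run Steps 2–4 with $\mathbb E_x$ taken with respect to $\mu$. This gives (2) with $1/\mu(x)$ in place of $|X|$.

In general, choose finite sets $E_n$ increasing to the support, and let $\mu_n$ be $\mu$ conditioned on $E_n$. By continuity of convolution in $\ell^1$, we can take $E_n$ so large that $\|\mu_n^{*n}\|\ge\frac12\|\mu^{*n}\|$. The construction applied to $\mu_n$ gives, for $x\in E_n$,
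$$\|x\nu_n-\nu_n\|_1\le\frac2n+2\sqrt{\frac{2(\varepsilon_n+n^{-1}\log2)}{\mu(x)}}.$$
Take a limit as in Step 4. $\quad\blacksquare$

Gerl's theorem [Ge, Theorem 3] assumes left cancellation, a left identity, and $\limsup\mu^{*n}(z)^{1/n}=1$ for some $z$. It is a special case, since $\mu^{*n}(z)\le\|\mu^{*n}\|$.

## 4. Proof of Theorem 2

Let $D$ be the set of positive dyadic rationals. Let $F$ be the free group on $\alpha,\beta$, with identity $e$. Define the following maps of $D\times F$, written on the right, where $c\in F$:
$$(y,g)a=(y+1,g),\qquad(y,g)d^{\pm1}=(2^{\pm1}y,g),\qquad(y,g)c=\begin{cases}(y,gc)&\text{if }y=1,\\(y,g)&\text{otherwise.}\end{cases}$$
Let $M$ be the monoid generated by the seven maps
$$X=\{a,d,d^{-1},\alpha,\alpha^{-1},\beta,\beta^{-1}\}.$$
They also generate $M$ as a semigroup, since $dd^{-1}=1$. All elements of $M$ are injective, so $M$ is right cancellative.

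**Coordinates.** Every $s\in M$ has the form
$$(y,g)s=\Big(\frac{y+b}{h},\ g\,\varphi(y)\Big)$$
for unique $h\in2^{\mathbb Z}$, $b\in D\cup\{0\}$ and finitely supported $\varphi:D\to F$. We write $s=(h,b,\varphi)$. This follows by induction, since the identity is $(1,0,e)$ and right multiplication acts by the following rules.

- The letter $d$ halves $h$, and $d^{-1}$ doubles it.
- The letter $a$ adds $h$ to $b$.
- An element $c\in F$ multiplies the single value $\varphi(h-b)$ on the right by $c$ if $h>b$. It does nothing if $h\le b$.

**$M$ is left reversible and has a minimal ideal.** By the first two rules, right multiplication can take $(h,b,\varphi)$ to $(h',b',\varphi)$ for any $h'\in2^{\mathbb Z}$ and any dyadic $b'\ge b$. Given $y$ with $\varphi(y)\ne e$, choose $h'\ge b+y$ and $b'=h'-y$. A further multiplication by $\varphi(y)^{-1}$ removes $y$ from the support and changes no other value of $\varphi$.

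Repeating this empties the support. Thus every right ideal contains $(1,k,e)=a^k$ for all large integers $k$, and $M$ is left reversible. Every two-sided ideal then contains $d^ja^{2^j}d^{-j}=a$, on taking $j$ large. So $MaM$ is the minimal ideal.

**$M$ is not left amenable.** Define $\pi:M\to F$ by $\pi(h,b,\varphi)=\varphi(1)$. For $c\in F$ and $s\in M$, we have $(1,e)cs=(1,c)s$, and hence
$$\pi(cs)=c\,\pi(s).$$
A left invariant finitely additive probability measure on $M$ would therefore push forward to one on $F$. This is impossible, since the free group of rank two is not amenable.

**$M$ has maximal local cogrowth at $a^2$.** Fix an integer $L\ge1$. Call a word $w$ of length $L^2$ *good* if the exponent sum of $d$ in every prefix lies in $[-L,L]$. For a uniformly random word, these exponent sums are partial sums of independent variables with mean $0$ and variance $2/7$.

Kolmogorov's maximal inequality says that partial sums $Z_1,\dots,Z_n$ of independent centred variables satisfy $\mathbb P(\max_i|Z_i|\ge L)\le\operatorname{Var}(Z_n)/L^2$. Hence at least $\frac57\cdot7^{L^2}$ words are good.

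Start at $ad^{3L}=(2^{-3L},1,e)$ and read a good word $w$. Throughout the reading,
$$2^{-4L}\le h\le2^{-2L},\qquad 1\le b\le1+L^2\,2^{-2L}<2,\qquad b\in2^{-4L}\mathbb Z.$$
In particular $h<b$, so $\varphi$ stays trivial.

Append at most $2L$ letters $d$ to make $h=2^{-4L}$. Write $2-b=\sum_{j=0}^{4L}\eta_j2^{-j}$ with $\eta_j\in\{0,1\}$, and append the word
$$a^{\eta_{4L}}\,d^{-1}\,a^{\eta_{4L-1}}\,d^{-1}\cdots d^{-1}\,a^{\eta_0},$$
which has length at most $8L+1$. We arrive at $(1,2,e)=a^2$.

Since $a^2\alpha=a^2$, we can append letters $\alpha$ until the total length is exactly $L^2+13L+2$. The word $w$ occupies fixed positions in the result, so different good words give different results. Thus
$$\lambda_{a^2}(L^2+13L+2)\ge\tfrac57\cdot7^{L^2}.$$
Letting $L\to\infty$ gives $\limsup\lambda_{a^2}(n)^{1/n}=7=|X|$. $\qquad\blacksquare$

**Where the earlier argument fails.** The proof of (B) in [GK] asserts that the minimal ideal, being simple and right cancellative, must be completely simple. In particular, it would contain an idempotent. Statement (C) is then deduced from (B).

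Our minimal ideal $MaM$ contains no idempotent. All its elements have $b>0$, whereas the only idempotent injection is the identity. The extra hypotheses in parts 2 and 3 of Corollary 4 supply the missing idempotent.
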